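\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate,numberwithinsect]{lipics-v2021}
\nolinenumbers
\title{Regular Model Checking of $\omega$-Regular Properties for Systems with Effectively Regular Reachability Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\system}{\mathcal{S}}
\newcommand{\initial}{\mathcal{I}}
\newcommand{\Sure}{\textsc{Sure}}
\newcommand{\AS}{\textsc{AlmostSure}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\by}[1]{\xrightarrow{#1}}

\begin{document}
\maketitle

\begin{abstract}
In regular model checking, an infinite-state system is described as a \emph{regular transition system} (RTS): configurations are words, and a finite transducer recognises the transitions. Following To and Libkin, Esparza and Krasotin assumed that a transducer for the reachability relation is given as well. They determined whether reachability, recurrent reachability, termination and deadlock-freedom can then be verified, surely or almost surely. We answer this question for \emph{every} $\omega$-regular property. For sure and for almost-sure satisfaction, and both for length-preserving and for general RTSs, we give an effective characterisation of the properties whose model checking problem is decidable. In the length-preserving case all other properties are $\Pi^0_1$-complete. In the general case almost-sure model checking is decidable or complete for one of $\Pi^0_1$, $\Pi^0_2$, $\Pi^0_3$. In particular, almost-sure reachability, recurrent reachability and termination, which were only known to be undecidable, are $\Pi^0_2$-complete.
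\end{abstract}

\section{Introduction}

Regular model checking analyses infinite-state systems by writing their configurations as finite words~\cite{BJNT00,AJNS04}. A \emph{regular transition system} (RTS) is given by a finite automaton for the initial configurations and a finite transducer for the transitions. Parameterized protocols, which run on an array of processes of arbitrary but fixed size, lead to RTSs whose transitions preserve the length of the configuration.

An RTS can simulate a Turing machine, so verification needs additional information. To and Libkin~\cite{TL08} showed that a transducer for the reachability relation suffices to decide whether some run visits a regular set infinitely often (see also~\cite{BGLZ22}). The usual step from there to arbitrary $\omega$-regular properties is a product with an automaton. This step is not available, because the reachability relation of the product need not even be recursive~\cite[Proposition~3]{TL10}. The results of~\cite{TL10} on LTL therefore assume more, for example closure under such products.\footnote{Theorem~7 of the arXiv version of~\cite{TL10}, on the fragment LTL$(\mathbf F_s,\mathbf G_s)$, is stated without such an assumption. In that form it would cover sure reachability, which is undecidable~\cite{EK25}. We do not use it.}

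Esparza and Krasotin~\cite{EK25} examined reachability, recurrent reachability, termination and deadlock-freedom one by one, asking whether they hold \emph{surely} (on all runs) or \emph{almost surely} (a.s.). The answers vary. For a length-preserving RTS one can decide whether a set is a.s.\ visited infinitely often, but not whether it is a.s.\ visited at all. For general RTSs they proved a.s.\ reachability, recurrent reachability and termination undecidable, without determining their degrees.

In this paper we locate the border of decidability for all $\omega$-regular properties, in all four settings of~\cite{EK25}.

\subparagraph{Verification of $\omega$-regular properties.}
We fix a property $W$. The input is an RTS together with a transducer for its reachability relation. We define two conditions on $W$, \emph{sure tameness} and \emph{almost-sure tameness}, which can be checked on a finite semigroup for $W$. Table~\ref{tab:main} gives the classification, and Table~\ref{tab:examples} some instances. We obtain the following:
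\begin{itemize}
\item Sure model checking is decidable exactly for the sure tame properties, whether or not the RTS is length-preserving.
\item For length-preserving RTSs, a.s.\ model checking is decidable exactly for the almost-sure tame properties. The two conditions are incomparable. Both include ``$a$ occurs exactly once'', although neither includes ``$a$ occurs at least once''.
\item For general RTSs, a.s.\ model checking has exactly four possible degrees. The three entries marked ``undecidable'' in~\cite[Table~2]{EK25} are $\Pi^0_2$-complete.
\end{itemize}

\begin{table}[ht]
\begin{tabular}{l|l|c|c}
semantics & the property is & length-preserving & general\\
\hline
sure & sure tame & decidable & decidable\\
 & not sure tame & $\Pi^0_1$-complete & $\Pi^0_1$-hard\\
\hline
a.s. & a.s.\ tame & decidable & \\
 & not a.s.\ tame & $\Pi^0_1$-complete & \\
\cline{2-4}
 & safety, a.s.\ tame & & decidable\\
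 & safety, not a.s.\ tame & & $\Pi^0_1$-complete\\
 & deterministic B\"uchi, not safety & & $\Pi^0_2$-complete\\
 & not deterministic B\"uchi & & $\Pi^0_3$-complete\\
\hline
\end{tabular}
\medskip
\caption{Model checking a fixed $\omega$-regular property, given a transducer for the reachability relation.}
\label{tab:main}
\end{table}

\begin{table}[ht]
\begin{tabular}{l|c|c|c}
property & sure (both cases) & a.s., length-preserving & a.s., general\\
\hline
$\mathbf F a$ & undecidable~\cite{EK25} & undecidable~\cite{EK25} & $\Pi^0_2$-complete\\
$\mathbf{GF} a$ & undecidable~\cite{EK25} & decidable~\cite{EK25} & $\Pi^0_2$-complete\\
$\mathbf{FG} a$ & decidable~\cite{TL08} & decidable & $\Pi^0_3$-complete\\
$b^*ab^\omega$ & decidable & decidable & $\Pi^0_2$-complete\\
$(b^*ab^*a)^*b^*c^\omega$ & decidable & undecidable & $\Pi^0_2$-complete\\
\hline
\end{tabular}
\medskip
\caption{Some instances of the classification.}
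\label{tab:examples}
\end{table}

\subparagraph{Paths in regular orders.}
The hardest part is the algorithm for sure properties. The last row of Table~\ref{tab:examples} shows why: one has to decide whether all paths of an acyclic graph carry an even number of $a$'s. The closest earlier result is the theorem of Colcombet, Lhote and Ohlmann~\cite{CLO26} that string-to-string MSO set interpretations reflect regularity. In our terms, it evaluates regular properties along a \emph{linear} regular order. We need arbitrary transitive relations, where there are many paths and none is canonical. We cut every configuration into a prefix and a suffix, and prove that some path can be assembled in boundedly many rounds from information about the two halves (Proposition~\ref{prop:select}). Infinite intervals are handled with Delhomm\'e's decomposition argument for ordinal ranks~\cite{Del04,KM09}.

Our lower bounds use Bennett's method of running a computation and then undoing it~\cite{Ben73}. From~\cite{EK25} we take the idea of making reachability regular by additional, possibly very unlikely, transitions. For probabilistic programs, where no reachability relation is supplied, a.s.\ termination was shown to be $\Pi^0_2$-complete by Kaminski and Katoen~\cite{KK15}.

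\section{Preliminaries}

\subparagraph*{Regular relations.}
A relation on words over $\Sigma$ is \emph{regular} if a finite automaton accepts the convolutions of its tuples, shorter words being padded with $\#$. We write $R\circ R'$ for composition from left to right, and $Z\circ R$ for the image of a set $Z$. Relations that are first-order definable from regular relations are effectively regular, and for a fixed formula the construction takes elementary time~\cite{BG00}.

We also use the \emph{Ramsey quantifier}. If $R$ is regular, then so is, effectively, the set of all $z$ for which some infinite sequence $u_1,u_2,\ldots$ satisfies $R(u_i,u_j,z)$ for all $i<j$. For sequences of distinct words see~\cite{Rub08,BGLZ22}. A sequence with a repetition can be replaced by a constant one, which is a first-order condition.

\subparagraph*{$\omega$-regular properties.}
Throughout, $W\subseteq A^\omega$ is a fixed $\omega$-regular language. One can compute a morphism $h$ from $A^+$ onto a finite semigroup $S$ such that membership of $u_1u_2\cdots$ in $W$ depends only on $h(u_1),h(u_2),\ldots$~\cite{PP04}. So ``$\zeta\in W$'' makes sense for $\zeta\in S^\omega$. We call its truth value the \emph{verdict} of $\zeta$. Multiplying out blocks of consecutive elements does not change the verdict.

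Let $S^1$ be $S$ with a new identity. The letters $p$ and $\zeta$ range over $S^1$ and $S^\omega$, and $t^\omega$ is the infinite sequence $t,t,\ldots$. For $s,t\in S^1$ we define
\[ s\preceq t \quad\text{iff}\quad \text{for all } p,\zeta\colon\ pt\zeta\in W \implies ps\zeta\in W. \]
Intuitively, $t$ is at least as harmful as $s$. This preorder is compatible with the product.

$W$ is a \emph{safety} property if every word outside $W$ has a prefix with no extension in $W$. It is \emph{deterministic B\"uchi} if a deterministic B\"uchi automaton recognises it. Both conditions are decidable~\cite{Lan69}. Moreover, if $W$ is not deterministic B\"uchi, then a deterministic Muller automaton for $W$ has two reachable closed paths whose state sets $F\subseteq F'$ are accepting and rejecting, respectively~\cite{Lan69}.

\subparagraph*{Factorisations.}
By Ramsey's theorem, every sufficiently long sequence over a finite semigroup contains any prescribed number of consecutive blocks with the same idempotent product. Likewise, every $\zeta$ can be multiplied out to the form $qt^\omega$ with $q,t\in S$. We fix $k$ such that every sequence of $k$ elements of $S$ contains a nonempty block with idempotent product.

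By Simon's theorem~\cite{Sim90}, every nonempty finite sequence over $S$ has a factorisation tree of height at most $9|S|$. Its leaves are the elements of the sequence, and each inner node has either two children, or children that all have the same idempotent product.

\subsection{Regular transition systems}

\begin{definition}
An \emph{RTS} $\system=(\initial,\Delta,\lambda)$ over $\Sigma$ consists of a regular set $\initial\subseteq\Sigma^*$ of initial configurations, a regular transition relation $\Delta$, and a labelling $\lambda\colon\Sigma^*\to A$ with regular preimages. It is \emph{length-preserving} if $\Delta$ only relates words of equal length. A \emph{run} is an infinite path $c_0c_1\cdots$ with $c_0\in\initial$. It satisfies $W$ if $\lambda(c_0)\lambda(c_1)\cdots\in W$.
\end{definition}

We assume that every configuration has a successor. Terminating configurations can be given a self-loop and a label of their own, which does not change reachability.

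The input of the problems $\Sure(W)$ and $\AS(W)$ is an RTS and a transducer that is promised to recognise $\Delta^*$. $\Sure(W)$ asks whether all runs satisfy $W$. For $\AS(W)$, every transition has a positive rational probability, computed by an algorithm that is part of the input. The question is whether $W$ holds with probability~1 from every initial configuration. All our lower bounds hold for finitely branching systems with the uniform distribution on successors, the model used in~\cite{EK25}.

\subparagraph*{Graphs.}
A \emph{graph} has edges labelled by elements of $S$, a set of initial vertices, and no dead ends. The \emph{value} of a nonempty path is the product of its labels. Runs and their verdicts are defined in the obvious way. A graph is \emph{regular} if its vertices are words, and the initial vertices, the relation $E_s$ of $s$-labelled edges for each $s$, and the reachability relation are regular. An input RTS is a regular graph, where the transitions leaving $c$ have label $h(\lambda(c))$.

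Conversely, a regular graph yields an input RTS. Fix a word in $h^{-1}(s)$ for every $s$. A configuration is an edge together with a position in the word for its label. A transition moves to the next position, or from the last position to the first position of a following edge. The first positions of the edges leaving initial vertices are initial, and all unused words get a self-loop. Reachability is first-order definable, and verdicts, length preservation and uniform probabilities carry over. So we prove our lower bounds for regular graphs.

The next lemma is standard in probabilistic verification (cf.~\cite{CY95}).

\begin{lemma}\label{lem:generic}
Every bottom strongly connected component (bSCC) $C$ of a finite graph contains a finite path $\theta_C$ with the following property. Two runs that traverse $\theta_C$ infinitely often, and agree up to the end of the first traversal, have the same verdict.
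\end{lemma}
\begin{proof}
Take the product of $C$ with a deterministic Muller automaton for the verdict. From every state of the product, some path enters a bSCC of the product and visits all its states. Fix a vertex $c$ of $C$ and go through the automaton states $q$. For each $q$, extend the path built so far so that its lift from $(c,q)$ does this. Let $\theta_C$ be the result. Its first traversal leads into a bSCC of the product, and every later traversal visits all states of that bSCC.
\end{proof}

We call a run \emph{generic} if it traverses some $\theta_C$ infinitely often. Suppose the edges are chosen with probabilities that may depend on the history but are bounded away from~0. Then almost all runs are generic, and every finite path has positive probability. So $W$ holds almost surely iff all generic runs satisfy it. In particular, the probabilities are irrelevant for length-preserving RTSs.

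\subsection{Tame properties}

A \emph{link} is a triple $(e,s,f)$ with idempotents $e\in S^1$, $f\in S$ and an element $s=esf$. We view it as an edge from $e$ to $f$ with label $s$ (cf.\ the categories of~\cite{Til87}). A \emph{link path} is a path made of links. The empty link path at $e$ has value $e$. In products and comparisons, a link path stands for its value. A link path is \emph{over} $B$ if all its links belong to the set $B$. A \emph{loop} is a nonempty closed link path $\ell$ with idempotent value, and $\Lk(\ell)$ is the set of its links.

\begin{definition}\label{def:tame}
In the following conditions, $\ell$ ranges over all loops and $e$ is the start of $\ell$. The link paths $\gamma$ (closed, possibly empty) and $\xi$ (infinite) start at $e$ and are over $\Lk(\ell)$.

$W$ is \emph{almost-sure tame} if
\begin{description}
\item[(A1)] $\gamma\preceq\ell$, and
\item[(A2)] $p\ell^\omega$ and $p\ell'^{\,\omega}$ have the same verdict for all loops $\ell'$ at $e$ with $\Lk(\ell')=\Lk(\ell)$.
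\end{description}
$W$ is \emph{sure tame} if
\begin{description}
\item[(S1)] $e\preceq\ell$, and
\item[(S2)] whenever $p\ell^\omega\in W$, we have $p\xi\in W$, and $p\ell\zeta\in W$ implies $p\gamma\zeta\in W$.
\end{description}
\end{definition}

Condition (S1) says that $e\preceq f$ for all idempotents $e,f\in S$ with $f=efe$. It is the case of (A1) in which $\gamma$ is empty. All four conditions are decidable. Only the start, the value and the link set of $\ell,\ell',\gamma$ matter, and the possible triples are found by a finite search. Further, $\zeta$ can be taken of the form $qt^\omega$, and $\xi$ ranges over the paths of a finite graph.

\begin{example}
For $W=b^*ab^\omega$, let $h$ count the $a$'s up to~2. A loop has value 0 or~2. In the first case it only uses the link $(0,0,0)$. In the second, no sequence containing it is in $W$. So $W$ is tame in both senses.

For $W=(b^*ab^*a)^*b^*c^\omega$, let $h$ send the words outside $\{a,b\}^*c^*$ to a zero. For the other words it records the parity of the number of $a$'s, whether $c$ occurs, and whether another letter occurs. The idempotents are $h(b)$, $h(c)$ and the zero, and the only idempotents in $eSe$ are $e$ and the zero. This gives (S1). If $p\ell^\omega\in W$, then $\ell$ only uses the link $(h(c),h(c),h(c))$, which gives (S2). But (A1) fails for $\gamma=(h(b),h(a),h(b))$ and $\ell=\gamma\gamma$.
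\end{example}

\subparagraph*{The anchored graph.}
Our algorithms work on the following graph $G$, built from $\system$. Its vertices are the pairs $v=(c,e)$ of a configuration and an idempotent $e\in S^1$, written $e_v$. The pairs $(c,1)$ with $c\in\initial$ are initial. Suppose $\system$ has a path $\sigma\tau$ from $c$ to $c'$ with value $s$, where $|\sigma|\le k$, $1\le|\tau|\le k$, and $\tau$ has an idempotent value $f$. Then $G$ has an edge from $(c,e)$ to $(c',f)$ with label $es$, for every $e$. We call $\sigma\tau$ a \emph{witness} of the edge, and $(e,es,f)$ its link. The empty path at $v$ gets the value $e_v$.

Replacing edges by witnesses \emph{unfolds} a path of $G$ into a path of $\system$. For paths from initial vertices this preserves values and verdicts, because the extra factor $e$ repeats the idempotent at the end of the previous witness. Every path of $\system$ with $k$ steps begins with a witness. So every run of $\system$ is an unfolding, and every finite path from $c$ is a prefix of the unfolding of a path from $(c,e)$. For the same reason, $G$ has a nonempty path from $(c,e)$ to $(c',f)$ iff $c$ reaches the start of a path $\tau$ as above that ends in $c'$. Hence $G$ is regular, and is defined from the input by fixed first-order formulas.

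We write $v\le w$ if $w$ is reachable from $v$ in $G$, and $[v,w]:=\{u\mid v\le u\le w\}$. The \emph{content} $B(v,w)$ is the set of links on paths from $v$ to $w$. For a nonempty set $B$ of links, let
\[ v\ll_B w \quad\text{iff}\quad v\le w \text{ and } B\subseteq B(v,w). \]
These notions are first-order definable. Along a $\ll_B$-chain with $|B|$ steps one can choose a path that uses every link of $B$. So Ramsey's theorem gives the following.

\begin{observation}\label{obs:rich}
There is a number $m$, depending only on $S$, such that the following holds. Let $u_0\ll_B u_1\ll_B\cdots$ be a chain in which every pair $(u_0,u_i)$ has content $B$ for $i\ge1$.
\begin{enumerate}[(a)]
\item If the chain has $m$ steps, then some path from $u_0$ to $u_m$ has a link path $\rho\ell\rho'$, where $\ell$ is a loop with $\Lk(\ell)=B$.
\item If the chain is infinite, then some infinite path through all $u_i$ has a link path $\rho\ell_1\ell_2\cdots$, where the $\ell_i$ are loops of the same value with $\Lk(\ell_i)=B$.
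\end{enumerate}
\end{observation}

Tameness says that such a path is at least as harmful as any other path over $B$.

\begin{lemma}\label{lem:absorb}
Let $\ell$ be a loop, $B=\Lk(\ell)$, and let $\rho\ell\rho'$ and $\pi$ be link paths over $B$ with the same endpoints.
\begin{enumerate}[(a)]
\item If (A1) holds, then $\pi\preceq\rho\ell\rho'$.
\item Let $W$ be sure tame and $p\rho\ell^\omega\in W$. Then $p\rho\ell\rho'\zeta\in W$ implies $p\pi\zeta\in W$. Further, $p\xi\in W$ for every infinite link path $\xi$ over $B$ that starts where $\rho$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
$B$ is strongly connected, and every closed path has a power with idempotent value. So there are link paths $\gamma_1,\gamma_2$ over $B$ such that $\rho\gamma_1$ and $\gamma_2\rho'$ are loops. Then $\gamma:=\gamma_1\pi\gamma_2$ is a closed path at the start of $\ell$, and (S1) gives $\pi\preceq(\rho\gamma_1)\pi(\gamma_2\rho')=\rho\gamma\rho'$. Now (a) follows from (A1), and the first claim of (b) from (S2) with prefix $p\rho$. Finally, (S2) gives $p\rho\gamma_1\xi\in W$, and (S1) allows us to delete the loop $\rho\gamma_1$.
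\end{proof}

\section{Undecidable properties}

We show that properties that are not tame are undecidable, already for length-preserving systems. The tool is a gadget that connects two wires depending on a computation. When it is placed inside a strongly connected component, the reachability relation reveals nothing about the computation.

Let $M$ be a deterministic Turing machine. Let $\acc(n)$ state that $M$ accepts the empty input within $n$ steps and $n$ cells.

\begin{lemma}\label{lem:switch}
One can construct a length-preserving regular family of finite acyclic digraphs, one for each $n\ge1$, with terminals $u^\vin,u^\vout,v^\vin,v^\vout$, such that:
\begin{itemize}
\item every inner vertex lies on a path from $u^\vin$ to $u^\vout$ or on a path from $v^\vin$ to $v^\vout$;
\item there is no path from $v^\vin$ to $u^\vout$;
\item there is a path from $u^\vin$ to $v^\vout$ iff $\acc(n)$.
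\end{itemize}
There is also a variant in which the last condition is $\neg\acc(n)$.
\end{lemma}
\begin{proof}
Consider the pairs $x$ of a configuration of $M$ on $n$ cells and a log of at most $n$ transitions of $M$. Write $x\mapsto x'$ if $x'$ arises by executing one step within the $n$ cells and appending the transition to the log. This relation is regular, functional, injective and acyclic. So it splits the pairs into disjoint finite paths, whose sources and sinks form regular sets. The initial configuration with the empty log is a source $x_0$, and its path ends in an accepting configuration iff $\acc(n)$.

Take two copies $x^+,x^-$ of every pair. For $x\mapsto x'$ add the edges $x^+\to x'^+$ and $x'^-\to x^-$, and for every sink $x$ add $x^+\to x^-$. Each source $x$ now yields one path from $x^+$ to $x^-$, and these paths partition the vertices. Attach the path of $x_0$ to $u^\vin$ and $u^\vout$, and all other paths to $v^\vin$ and $v^\vout$. Finally add $x^+\to v^\vout$ for every accepting sink $x$. For the variant, use the non-accepting sinks instead.
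\end{proof}

We call the gadget a \emph{switch}. It is \emph{on} if there is a path from $u^\vin$ to $v^\vout$.

\begin{proposition}\label{prop:hard}
For length-preserving RTSs, $\AS(W)$ is $\Pi^0_1$-hard if $W$ is not almost-sure tame, and $\Sure(W)$ is $\Pi^0_1$-hard if $W$ is not sure tame.
\end{proposition}
\begin{proof}
In each case we construct finite graphs $G_n$, encoded by words of one length per $n$. Their union is a regular graph, and $G_n$ violates the property iff $\acc(n)$. So the union satisfies the property iff $M$ does not accept the empty input. We write $\zeta=qt^\omega$. An \emph{exit with label $s$} is an edge with label $sq$ to a fixed vertex that has a self-loop with label $t$.

Given $p$ and a loop $\ell$ at $e$, define $G_n$ as follows. Lay out $\ell\ell$ as a simple cycle, so that each vertex $u$ of the cycle has an idempotent $e_u$. Split $u$ into an edge $u^\vin\to u^\vout$ with label $e_u$. For all $u\ne v$ with $e_u=e_v$, insert a switch whose edges have label $e_u$. Add an initial vertex, with an edge labelled $pe$ to $u^\vin$ for the first vertex $u$ of the cycle. Optionally, add an exit with label $e$ at $u^\vout$, for the vertex $u$ between the two copies of $\ell$.

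The cycle and the switches form one strongly connected component, so reachability is regular. The switches are acyclic. If they are off, every run has the verdict of $p\ell^\omega$ or, if it exits, of $p\ell\zeta$. If there is an exit, it is taken almost surely. If the switches are on, a run can follow any link path over $\Lk(\ell)$ from $e$, and can exit whenever it is at $e$.

\emph{(A1) fails.} There are $p,\zeta,\ell,\gamma$ with $p\ell\zeta\in W$ and $p\gamma\zeta\notin W$. With the exit, $W$ holds almost surely iff the switches are off.

\emph{(S2) fails.} We have $p\ell^\omega\in W$. If some $p\xi\notin W$, omit the exit. If $p\ell\zeta\in W$ and $p\gamma\zeta\notin W$, include it. In both cases $W$ holds surely iff the switches are off.

\emph{(A2) fails.} Build the graphs for $\ell$ and for $\ell'$, without exit. With the switches off, their verdicts differ. With the switches on, both perform a random walk on the same set of links, with probabilities bounded away from~0. By Lemma~\ref{lem:generic}, $W$ then holds almost surely in both or in neither. So for one of $\ell,\ell'$ the answer depends on the switches. Choose the variant of the switch for which the answer is negative iff $\acc(n)$.

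\emph{(S1) fails.} There are idempotents $e$ and $f=efe$ with $pf\zeta\in W$ and $pe\zeta\notin W$. Here we use a different graph. Its vertices are the pairs $(c,i)$, where $c$ is a configuration of $M$ on $n$ cells and $0\le i\le n$. For $i<n$ and all $c,c'$, there is an edge $(c,i)\to(c',i+1)$ with label $f$. There is a parallel edge with label $e$ if $c'$ is the successor of $c$, or if $c'=c$ is accepting. Every $(c,n)$ has an exit with label $f$, and also one with label $e$ if $c$ is accepting. An initial vertex has an edge labelled $pe$ to $(c_0,0)$, where $c_0$ is the initial configuration. Reachability is regular, since $(c,i)$ reaches every $(c',j)$ with $j>i$. A run has the verdict of $pf\zeta$ unless it avoids $f$, and such a run exists iff $\acc(n)$.
\end{proof}

A length-preserving RTS is a computable disjoint union of finite systems. So for such RTSs both problems are always in $\Pi^0_1$.

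\section{Sure properties}

In this section we prove that $\Sure(W)$ is decidable for all RTSs if $W$ is sure tame. The plan is to show that a correct system always has a regular inductive invariant, which can then be found by search. Section~\ref{sec:rank} provides a method for proving regularity, and Section~\ref{sec:sure} applies it.

\subsection{Relations of finite rank}\label{sec:rank}

Let $X,Y$ be sets. For $P\subseteq X^2$ and $Q\subseteq Y^2$, the \emph{rectangle} $P\otimes Q$ relates $(x,y)$ to $(x',y')$ iff $(x,x')\in P$ and $(y,y')\in Q$. A relation $R$ on $X\times Y$ has \emph{finite rank} if it is a finite union of rectangles. Equivalently, it has finitely many \emph{rows}
\[ R_{x,x'}:=\{(y,y')\mid ((x,y),(x',y'))\in R\}. \]
Finite rank is preserved by union, intersection and composition.

Identify a word $u$ with $u\#^\omega$, and take $X=(\Sigma\cup\{\#\})^*$ and $Y=\Sigma^*\#^\omega$. For a relation $R$ on words, let $\hat R$ relate $(x,y)$ to $(x',y')$ iff $|x|=|x'|$ and $(xy,x'y')\in R$. Up to padding, the rows of $\hat R$ are the residuals of the language of convolutions. So the Myhill--Nerode theorem says:
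\begin{equation}\label{eq:mn}
R \text{ is regular} \iff \hat R \text{ has finite rank.}
\end{equation}

Given relations $D=(D_s)_{s\in S^1}$, a \emph{$D$-sequence} of length $n$ and value $s_1\cdots s_n$ is a sequence $u_0,\ldots,u_n$ with $(u_{i-1},u_i)\in D_{s_i}$. A pair is \emph{covered} by $D$ if it lies in some $D_s$.

Let $\lhd$ be a transitive relation. A pair $v\lhd w$ is \emph{indivisible} if no $u$ satisfies $v\lhd u\lhd w$. It is \emph{shallow} if the chains $v=u_0\lhd\cdots\lhd u_n=w$ have bounded length and all indivisible steps of these chains are covered by $D$.

\begin{proposition}\label{prop:select}
Let $\lhd$ be a transitive relation on $X\times Y$, and let $\lhd$ and all $D_s$ have finite rank. There are relations $D'=(D'_s)_{s\in S^1}$ of finite rank that cover every shallow pair, such that every pair in $D'_s$ is joined by a $D$-sequence of value $s$.
\end{proposition}
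\begin{proof}
See Appendix~\ref{app:select}.
\end{proof}

\begin{remark}
Let $\lhd$ be a regular strict linear order with finite intervals, and let $D$ be its successor relation with a regular labelling. Then $D$-sequences are unique, and by~\eqref{eq:mn} the value of an interval is a regular function of its endpoints. This special case is due to Colcombet, Lhote and Ohlmann~\cite{CLO26}. Their proof goes through a machine model and yields further structural results.
\end{remark}

Proposition~\ref{prop:select} provides \emph{some} path between two vertices. Under (S1), this is enough to account for \emph{all} paths.

\begin{lemma}\label{lem:dominate}
Assume (S1). There is a bound $K$, depending only on $S$, with the following property. Let $u_0,\ldots,u_n$ be an $F$-sequence with labels in $S$ and value $s$, such that $F$ covers all pairs $(u_i,u_j)$ with $i\le j$. Then some $F$-sequence from $u_0$ to $u_n$ has length at most $K$ and a value $\succeq s$.
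\end{lemma}
\begin{proof}
We use induction on the height of a Simon factorisation tree. Leaves and binary nodes are immediate. Consider a node whose children have the idempotent value $e$ and the boundaries $w_0,\ldots,w_r$. By induction, each child is crossed by a sequence of length at most $d$ and value $\succeq e$.

Let $L(j)$ be the least length of a sequence from $w_0$ to $w_j$ with value $\succeq e$. Then $L(1)\le d$ and $L(j+1)\le L(j)+d$. For $j\ge i+2$ we can go from $w_i$ to $w_j$ by crossing one child, jumping to $w_{j-1}$ in a single step, and crossing another child. This sequence has length at most $2d+1$ and a value $\succeq g_{ij}$, for some $g_{ij}\in eS^1e$.

Put $d'=(k+1)(2d+1)$, and suppose $L(r)>(k+1)d'$. For $1\le a\le k+1$ let $j_a$ be least with $L(j_a)>ad'$. Then $L(j_a)\le ad'+d$, and so $j_{a+1}\ge j_a+2$. Among the $k$ elements $g_{j_aj_{a+1}}$, some block, leading from $j_a$ to $j_b$ with $a<b$, has an idempotent product $f$. Since $f=efe$, (S1) gives $f\succeq e$. Therefore
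\[ L(j_b)\le ad'+d+k(2d+1)<(a+1)d'\le bd', \]
a contradiction. So $L(r)\le(k+1)d'$.
\end{proof}

\subsection{Regular invariants}\label{sec:sure}

We now work in the anchored graph $G$. Intervals may be infinite, so we measure them by ordinals. Fix a nonempty set $B$ of links, and let $Z$ be a set of vertices without an infinite chain $u_1\ll_Bu_2\ll_B\cdots$ (repetitions allowed). For $u\in Z$ let $r_Z(u):=\sup\{r_Z(u')+1\mid u\ll_Bu'\in Z\}$. The \emph{height} of $Z$ is $\sup_{u\in Z}(r_Z(u)+1)$.

For $v\le w$, let $r_B(v,w):=r_{[v,w]}(v)$, or $\infty$ if $[v,w]$ contains an infinite chain. A pair of content $B$ is \emph{deep} if $r_B(v,w)=\infty$. Otherwise its \emph{degree} is the ordinal $\delta$ with $\omega^\delta\le r_B(v,w)<\omega^{\delta+1}$.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}[(a)]
\item If $u\le v\le w$, then $r_B(u,w)\ge r_B(v,w)+r_B(u,v)$.
\item The relations $r_B(v,w)=\infty$ and, for every $\delta$, $r_B(v,w)\ge\omega^\delta$ are regular. Only finitely many degrees occur.
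\end{enumerate}
\end{lemma}
\begin{proof}
Note that $z\le z'\ll_B z''$ implies $z\ll_B z''$. So ranks decrease weakly along $\le$, and $[v,w]$ has height $r_B(v,w)+1$.

(a) We may assume $r_B(u,w)<\infty$. Every $z\in[u,v]$ satisfies $r_{[u,w]}(z)\ge r_B(v,w)$. Induction on $r_{[u,v]}(z)$ then gives $r_{[u,w]}(z)\ge r_B(v,w)+r_{[u,v]}(z)$.

(b) For $\delta=0$ the relation is $\ll_B$. For the rest we follow Delhomm\'e~\cite{Del04}. Let $x_v,x_w$ be $v,w$ padded to length $n=\max(|v|,|w|)$. Partition $[v,w]$ into finitely many parts, according to the padded prefix $x$ of length $n$. A part, ordered by $\ll_B$, is determined up to isomorphism by three rows: those of $(x_v,x)$ and $(x,x_w)$ for $\le$, and that of $(x,x)$ for $\ll_B$. There are finitely many such triples. For each of them, the pairs $(v,w)$ that have a part with this triple form a regular relation.

By transitivity, $[v,w]$ has an infinite chain iff one of its parts does. Otherwise its height is at least the height of each part, and at most the natural sum of these heights~\cite[Section~3]{KM09}. A natural sum of finitely many ordinals below $\omega^\delta$ is below $\omega^\delta$. So for $\delta\ge1$ we have $r_B(v,w)\ge\omega^\delta$ iff some part has height at least $\omega^\delta$. Both claims follow.
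\end{proof}

The values of the paths of a deep pair may be hard to determine, as the switches show. We therefore overapproximate them. For every deep pair $(v,w)$ and every link path $\pi$ over $B(v,w)$ from $e_v$ to $e_w$, add an edge from $v$ to $w$ labelled with the value of $\pi$. The resulting graph $\tilde G$ has the same reachability relation as $G$, and is regular by Lemma~\ref{lem:ranks}. Contents and degrees always refer to $G$.

Call $p$ \emph{safe at $v$} if $p\zeta\in W$ for the label sequence $\zeta$ of every infinite path of $G$ from $v$.

\begin{lemma}\label{lem:harmless}
Let $W$ be sure tame. If $p$ is safe at $v$, and $\tilde G$ has a path of value $s$ from $v$ to $w$, then $ps$ is safe at $w$.
\end{lemma}
\begin{proof}
It suffices to consider a new edge, added for a deep pair $(v,w)$ and a link path $\pi$. By Observation~\ref{obs:rich}(b), some infinite path from $v$ inside $[v,w]$ has a link path $\rho\ell_1\ell_2\cdots$ with $\Lk(\ell_1)=B(v,w)$. Safety gives $p\rho\ell_1^\omega\in W$. From the end of $\ell_1$, some path leads to $w$; let $\rho'$ be its link path. So $p\rho\ell_1\rho'\zeta\in W$ for every infinite path from $w$ with labels $\zeta$. Lemma~\ref{lem:absorb}(b) yields $p\pi\zeta\in W$.
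\end{proof}

Let $\tilde U_s$ be the set of pairs joined in $\tilde G$ by a path of value $\succeq s$. Note that $\tilde U_s\circ\tilde U_t\subseteq\tilde U_{st}$.

\begin{proposition}\label{prop:regular}
If (S1) holds, then every $\tilde U_s$ is regular.
\end{proposition}
\begin{proof}
Sort the pairs $v\le w$ by their content $B$ and, if $B\ne\emptyset$, by their degree, with the deep pairs of content $B$ forming one class. By Lemma~\ref{lem:ranks}, this gives finitely many regular classes. We show that $\tilde U_s$ is regular on each class, by induction first on $|B|$ and then on the degree.

If $B=\emptyset$, the only path is the empty one. For a deep pair, the values of the paths of $\tilde G$ are exactly those of the link paths over $B$ from $e_v$ to $e_w$. In both cases membership in $\tilde U_s$ depends only on $(e_v,B,e_w)$.

Now let $\mathcal K$ be the class with content $B$ and degree $\delta$. Let $U^-_s$ be the restriction of $\tilde U_s$ to the earlier classes, which is regular by induction. Write $v\lhd w$ if $v\le w$ and $r_B(v,w)\ge\omega^\delta$. By Lemma~\ref{lem:ranks}, $\lhd$ is regular and transitive. Let $D_s$ be the union of the relations $U^-_{s_1}\circ\tilde E_{s_2}\circ U^-_{s_3}$ with $s_1s_2s_3=s$, where $\tilde E_{s_2}$ are the edges of $\tilde G$. Then $D_s$ is regular and contained in $\tilde U_s$.

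We claim that every $(v,w)\in\mathcal K$ is shallow. A $\lhd$-chain from $v$ to $w$ with $n$ steps implies $r_B(v,w)\ge\omega^\delta\cdot n$. So these chains have bounded length, and no $u\in[v,w]$ satisfies $u\lhd u$. A pair $u\le u'$ inside $[v,w]$ belongs to $\mathcal K$ if $u\lhd u'$, and to an earlier class otherwise. Let $u\lhd u'$ be indivisible. On a path from $u$ to $u'$, take the first vertex $z$ with $u\lhd z$, and let $z^-$ be its predecessor. Then $(u,z^-)$ and $(z,u')$ belong to earlier classes, so $D$ covers $(u,u')$. This proves the claim.

Apply Proposition~\ref{prop:select} to the lifts of $\lhd$ and $D$ to $X\times Y$. Let $F_s$ be the union of the resulting $D'_s$ with the lifts of $U^-_s$ and $\tilde E_s$. It has finite rank and is contained in the lift of $\tilde U_s$. Every path of $\tilde G$ between the vertices of a pair in $\mathcal K$, cut at any fixed position, satisfies the hypothesis of Lemma~\ref{lem:dominate}. So the lift of $\tilde U_s\cap\mathcal K$ equals
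\[ \hat{\mathcal K}\cap\bigcup\{F_{s_1}\circ\cdots\circ F_{s_n}\mid 1\le n\le K,\ s_1\cdots s_n\succeq s\}. \]
This relation has finite rank, and~\eqref{eq:mn} completes the induction.
\end{proof}

\begin{theorem}\label{thm:sure}
If $W$ is sure tame, then $\Sure(W)$ is decidable for arbitrary RTSs. Otherwise it is $\Pi^0_1$-complete for length-preserving RTSs, and so undecidable in general.
\end{theorem}
\begin{proof}
The second part follows from Proposition~\ref{prop:hard}. Let $W$ be sure tame. For $B\ne\emptyset$, let $\Inf_B$ be the set of vertices $v$ that start an infinite sequence $v=v_0\le v_1\le\cdots$ with $B(v_i,v_j)=B$ for all $i<j$. Call $(s,v)$ \emph{bad} if, for some $B$, we have $v\in\Inf_B$ and $s\xi\notin W$ for some infinite link path $\xi$ over $B$ from $e_v$. Using the Ramsey quantifier, one can compute for each $s$ an automaton for the vertices $v$ with $(s,v)$ bad. We make two observations.
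\begin{enumerate}[(i)]
\item If $(s,v)$ is bad, then $s$ is not safe at $v$. This follows from Observation~\ref{obs:rich}(b) and the last claim of Lemma~\ref{lem:absorb}(b).
\item Every run $u_0u_1\cdots$ of $G$ that violates $W$ has a prefix of value $s$, ending in a vertex $v$, such that $(s,v)$ is bad. Indeed, colour $i<j$ by $B(u_i,u_j)$. Take an infinite homogeneous set, of colour $B$, and let $v$ be the vertex at its first index. Then $v\in\Inf_B$, and the rest of the run is over $B$.
\end{enumerate}
So $W$ is violated iff some finite path from an initial vertex ends in a bad pair. This is semi-decidable.

A \emph{certificate} is a family $(Z_s)_{s\in S^1}$ of regular sets of vertices such that $Z_1$ contains the initial vertices, $Z_s\circ E_t\subseteq Z_{st}$ for all $s,t$, and no $v\in Z_s$ has $(s,v)$ bad. These conditions are decidable. By (ii), a certificate proves that all runs satisfy $W$.

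Conversely, suppose all runs satisfy $W$, so that $1$ is safe at every initial vertex. Let $Z_s$ be the image of the initial vertices under $\tilde U_s$. These sets are regular by Proposition~\ref{prop:regular}, and they satisfy the first two conditions. By Lemma~\ref{lem:harmless} and the definition of $\preceq$, the value $s$ is safe at every $v\in Z_s$. So (i) gives the third condition. Hence searching in parallel for a violation and for a certificate terminates.
\end{proof}

\section{Almost sure properties}

Under (A1), the values of paths are much easier to describe. Let $U_s$ be the set of pairs joined in the anchored graph $G$ by a path of value $\succeq s$. The following lemma does not assume length preservation.

\begin{lemma}\label{lem:fo}
If (A1) holds, then $U_s$ is defined from the input by a first-order formula that depends only on $W$ and $s$.
\end{lemma}
\begin{proof}
We define $U_s$ on the pairs $(v,w)$ of content $B$, by induction on $|B|$. If $B=\emptyset$, the only path is the empty one. Otherwise let $m$ be as in Observation~\ref{obs:rich}, and distinguish two first-order cases.

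Suppose there is a $\ll_B$-chain from $v$ to $w$ with $m$ steps. Then some path from $v$ to $w$ has a link path $\rho\ell\rho'$ with $\Lk(\ell)=B$. By Lemma~\ref{lem:absorb}(a), $(v,w)\in U_s$ iff some link path over $B$ from $e_v$ to $e_w$ has a value $\succeq s$. This depends only on $(e_v,B,e_w)$.

Suppose there is no such chain. Then no $u\in[v,w]$ satisfies $u\ll_Bu$. Cut a path from $v$ to $w$ greedily: from the last cut $u$, go on to the first vertex $u'$ with $u\ll_Bu'$. This happens fewer than $m$ times. So the path consists of fewer than $m$ single edges and at most $m$ subpaths whose endpoints have a strictly smaller content. Hence, on these pairs, $U_s$ is a finite union of compositions of edge relations and relations that are already defined.
\end{proof}

\subsection{The length-preserving case}

\begin{theorem}\label{thm:aslp}
For length-preserving RTSs, $\AS(W)$ is decidable in elementary time if $W$ is almost-sure tame, and is $\Pi^0_1$-complete otherwise.
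\end{theorem}
\begin{proof}
By Proposition~\ref{prop:hard}, only the first part remains. Both $\system$ and $G$ are disjoint unions of finite graphs. Fix the paths $\theta_C$ of Lemma~\ref{lem:generic} for the bSCCs of $\system$.

Let $v$ be a vertex in a bSCC of $G$. Some path of $\system$ from the configuration of $v$ traverses a path $\theta_C$, and it is a prefix of the unfolding of a path of $G$ from $v$. Extend the latter to a closed path that uses every edge of the bSCC, and take a power with idempotent value. Its link path is a loop $\ell_v$ with $\Lk(\ell_v)=B(v,v)$. Any path from an initial vertex to $v$, of value $s$ say, followed by infinitely many copies of this closed path, unfolds to a generic run with the verdict of $s\ell_v^\omega$.

We claim that $W$ fails with positive probability iff $s\ell_v^\omega\notin W$ for some such $v$ and $s$. If the latter holds, we have a generic run that violates $W$. Conversely, by Lemma~\ref{lem:generic}, a violating generic run has a finite prefix all of whose generic extensions violate $W$. Extend this prefix to the unfolding of a path that ends in a bSCC of $G$, and continue as above.

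By (A2), the verdict of $s\ell_v^\omega$ depends only on $(s,e_v,B(v,v))$. A negative verdict stays negative when $s$ is replaced by some $s'\succeq s$. Membership in a bSCC is first-order. So, by Lemma~\ref{lem:fo}, the condition of the claim is expressed by a fixed first-order sentence.
\end{proof}

\subsection{The general case}

For general RTSs, tameness only matters for safety properties. Otherwise the degree is determined by the topological complexity of $W$.

\begin{theorem}\label{thm:asgen}
For arbitrary RTSs, $\AS(W)$ is
\begin{enumerate}[(a)]
\item decidable in elementary time if $W$ is an almost-sure tame safety property;
\item $\Pi^0_1$-complete if $W$ is any other safety property;
\item $\Pi^0_2$-complete if $W$ is deterministic B\"uchi, but not a safety property;
\item $\Pi^0_3$-complete if $W$ is not deterministic B\"uchi.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Safety properties.} Call $s$ \emph{doomed} if $s\zeta\notin W$ for all $\zeta$. A safety property fails with positive probability iff some finite path from an initial vertex of $G$ has a doomed value. This is semi-decidable, so (b) follows from Proposition~\ref{prop:hard}. The doomed values are upward closed under $\preceq$, so (a) follows from Lemma~\ref{lem:fo}.

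\emph{Upper bounds in (c) and (d).} Let $O$ be the set of runs from a configuration $c$ that have a prefix in a given decidable set. Its probability $\mathcal P_c(O)$ is the limit of a computable nondecreasing sequence of rationals. So ``$\mathcal P_c(O)>q$'' is in $\Sigma^0_1$ for rational $q$.

In case (c), let $O_n$ be the event that a deterministic B\"uchi automaton for $W$ visits accepting states at least $n$ times. Then $W$ holds almost surely iff $\mathcal P_c(O_n)>q$ for all $c\in\initial$, all $n$ and all $q<1$. This is in $\Pi^0_2$.

In case (d), take a deterministic Muller automaton. Let $O_{F,i,n}$ be the event that, during some finite period beginning at time $i$, the automaton stays in the set $F$ and visits each state of $F$ at least $n$ times. These events decrease with $n$. The violating runs are those in $\bigcap_nO_{F,i,n}$ for some rejecting $F$ and some $i$. So $W$ holds almost surely iff for all $c\in\initial$, all rejecting $F$, all $i$ and all $q>0$, some $n$ satisfies $\mathcal P_c(O_{F,i,n})\le q$. This is in $\Pi^0_3$.

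\emph{A graph for the lower bounds.} Consider non-halting deterministic Turing machines $M$ with a one-way tape and a distinguished signal state. Let $\sig(j,n)$ state that on input $1^j$, $M$ is in the signal state after exactly $n$ steps. It is $\Pi^0_2$-complete whether $\sig(0,n)$ holds for infinitely many $n$. It is $\Pi^0_3$-complete whether, for every $j$, $\sig(j,n)$ holds for only finitely many $n$~\cite[Chapter~14]{Rog67}.

Our graph has a \emph{stage} $(j,n)$ for all $n>j\ge0$, encoded by words of length $n+1$ in which $j$ is marked. The stage has vertices $d_0,\ldots,d_n$, and vertices $(c,i)$ for every configuration $c$ of $M$ on $n+1$ cells and $0\le i\le n$. Its \emph{start} is $(c_j,0)$, where $c_j$ is the initial configuration for input $1^j$. The edges are as follows.
\begin{itemize}
\item For $i<n$, $(c,i)\to(c',i+1)$, where $c'$ is the successor of $c$, or $c$ itself if the head would leave the cells.
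\item $(c,n)\to d_0$. This is a \emph{signal edge} if $c$ is in the signal state.
\item For $i<n$, $d_i$ has one edge to $d_{i+1}$ and one to the start of stage $(j,n+1)$.
\item $d_n$ has an edge to every vertex $(c,i)$ of its stage.
\end{itemize}
For every $j$, an initial vertex has an edge to the start of stage $(j,j+1)$.

Every stage is strongly connected. So a vertex of stage $(j,n)$ reaches exactly the stages $(j,n')$ with $n'\ge n$, and the graph is regular. Under the uniform distribution, a run that enters a stage follows the true computation of $M$ to $d_0$. It then reaches $d_n$ with probability $2^{-n}$, and otherwise moves on. In either case it almost surely leaves the stage. By the Borel--Cantelli lemma, it almost surely reaches $d_n$ in only finitely many stages. Hence, for the initial vertex of $j$, the number of signal edges taken is almost surely infinite if $\sig(j,n)$ holds infinitely often, and almost surely finite otherwise.

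\emph{Lower bound in (d).} Take a state in the smaller of Landweber's two sets $F\subseteq F'$. Let $u$ lead to this state, and let $u_1$ and $u_2$ label closed paths at it that visit exactly $F$ and $F'$. A word in $u\{u_1,u_2\}^\omega$ is in $W$ iff $u_2$ is used finitely often. Label the initial edges by $h(uu_1)$, the signal edges by $h(u_2)$, and all other edges by $h(u_1)$. Then $W$ holds almost surely iff the $\Pi^0_3$ condition holds.

\emph{Lower bound in (c).} Some word outside $W$ has all its prefixes extendable into $W$. Applying Ramsey's theorem to it gives $p$, an idempotent $e$, and $q,t$ with $pe^\omega\notin W$ and $peqt^\omega\in W$. Keep only $j=0$. Add a vertex $z$ with a self-loop labelled $t$, and give the source of every signal edge a second edge, labelled $eq$, to $z$. Label the initial edge by $pe$ and the remaining edges by $e$. Every vertex reaches $z$, so the graph is still regular. A run satisfies $W$ iff it reaches $z$.

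In each stage with $\sig(0,n)$, the run moves to $z$ with probability at least $1/2$. So it reaches $z$ almost surely if there are infinitely many such stages. If there are only $r$ of them, it avoids $z$ with probability at least $2^{-r}\prod_{n\ge1}(1-2^{-n})>0$.
\end{proof}

\begin{corollary}
Given a transducer for the reachability relation, almost sure reachability, almost sure recurrent reachability and almost sure termination are $\Pi^0_2$-complete.
\end{corollary}
\begin{proof}
$\mathbf Fa$ and $\mathbf{GF}a$ fall under case (c). Termination is reachability of the regular set of terminating configurations, and so is in $\Pi^0_2$. For hardness, remove the self-loop at $z$ in the last construction.
\end{proof}

\section{Conclusions}

We have determined which $\omega$-regular properties can be verified from a transducer for the reachability relation, in each of the four settings studied by Esparza and Krasotin~\cite{EK25}. The criteria are decidable. In three of the settings we have also found the exact degree of every undecidable property.

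Two questions remain open. For sure properties of general RTSs, we know exactly which are undecidable, but not always their degree. The undecidable safety properties are $\Pi^0_1$-complete by Theorem~\ref{thm:asgen}, since for them sure and almost-sure satisfaction coincide, whereas $\mathbf Fa$ is $\Pi^1_1$-complete~\cite{EK25}. We do not know whether other degrees occur. Second, we give no complexity bound for the algorithm of Theorem~\ref{thm:sure}.

\appendix

\section{Proof of Proposition~\ref{prop:select}}\label{app:select}

We first describe $\lhd$ by a finite semigroup. We then define an operation that enlarges $D$ and preserves finite rank. A shallow pair that is not covered after many applications contains a long nested sequence of uncovered pairs, and we show that no such sequence exists.

\subparagraph*{Step 1: a finite semigroup.}
Write ${\lhd}=\bigcup_{i\in\Theta}P_i\otimes Q_i$ with $\Theta$ finite. For a word $u\in\Theta^+$, let $P_u$ and $Q_u$ be the corresponding compositions. For $Z\subseteq Y^2$, let $\overline Z$ be the intersection of all rows of $\lhd$ that contain $Z$, or $Y^2$ if there is none. Only finitely many sets have the form $\overline Z$. Define
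\[ Z_i:=\overline{Q_i},\qquad Z_{ui}:=\overline{Z_u\circ Q_i}. \]
Clearly $Q_u\subseteq Z_u$. Moreover, if $(x,x')\in P_u$, then $Z_u\subseteq{\lhd_{x,x'}}$. For a single letter this is immediate. If $(x,x'')\in P_u$ and $(x'',x')\in P_i$, then induction and transitivity give $Z_u\circ Q_i\subseteq{\lhd_{x,x''}}\circ{\lhd_{x'',x'}}\subseteq{\lhd_{x,x'}}$, and so $Z_{ui}\subseteq{\lhd_{x,x'}}$. It follows that $P_u\otimes Q_{u'}\subseteq{\lhd}$ whenever $Z_u=Z_{u'}$.

The map $u\mapsto Z_u$ is computed by a deterministic finite automaton. Let $\mu\colon\Theta^+\to N$ be the morphism onto its transition semigroup. For $a\in N$, write $x\by ax'$ if $(x,x')\in P_u$ for some $u\in\mu^{-1}(a)$, and define $y\by ay'$ in the same way. Write $(x,y)\by a(x',y')$ if both hold. Then arrows compose, with their labels multiplied, and
\[ v\lhd w \iff v\by aw \text{ for some } a\in N. \]
From now on, the roles of $X$ and $Y$ are symmetric.

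Let $e\in N$ be idempotent. An \emph{$e$-ladder} of length $n$ for $(x,x')$, with \emph{ends} $(a,b)$, is a sequence
\[ x\by az_0\by ez_1\by e\cdots\by ez_n\by bx' \qquad\text{where } ae=a \text{ and } eb=b. \]
Ladders in $Y$ and in $X\times Y$ are defined in the same way. Deleting some of the $z_i$, but not all, leaves a ladder with the same ends. By Ramsey's theorem there is $R\ge4$ such that every pair joined by a $\lhd$-chain with at least $R$ steps has an $e$-ladder of length~2, for some $e$.

\subparagraph*{Step 2: enlarging $D$.}
Put two pairs of $X^2$ in the same \emph{class} if they have the same row in every $D_s$. There are finitely many classes. Let $D^+_s$ be the union of the following relations.
\begin{enumerate}
\item All compositions $D_{s_1}\circ\cdots\circ D_{s_n}$ with $1\le n\le R$ and $s_1\cdots s_n=s$.
\item For all classes $\kappa_1,\kappa,\kappa_2$, the following rectangle $P\otimes Q$. A pair is in $P$ if, for \emph{every} $n\ge0$, it is joined by a sequence whose steps have the classes $\kappa_1\kappa^n\kappa_2$. A pair is in $Q$ if, for \emph{some} $n$, it is joined by a sequence of $n+2$ steps which, combined with steps of the classes $\kappa_1\kappa^n\kappa_2$, form a $D$-sequence of value $s$.
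\item The same rectangles with $X$ and $Y$ exchanged.
\end{enumerate}
Then $D_s^+$ has finite rank, contains $D_s$, and each of its pairs is joined by a $D$-sequence of value $s$. Let $D^0:=D$ and $D^{i+1}:=(D^i)^+$. It suffices to show that some $D^L$ covers all shallow pairs.

\subparagraph*{Step 3: finding an uncovered piece.}
Let $I=(v,v')$ be a shallow pair that is not covered by $D^{i+1}$, where $v=(x,y)$ and $v'=(x',y')$. A longest chain from $v$ to $v'$ consists of indivisible steps. It therefore has more than $R$ steps, as otherwise $D^1$ would cover $I$. So $I$ has an $e$-ladder of length~2 for some $e$. Among these idempotents, choose $e$ such that the ideal $N^1eN^1$ is minimal under inclusion.

Let $n\ge2$ be the greatest length of an $e$-ladder for $I$, which exists since $I$ is shallow. Let $(a,b)$ be the ends of such a ladder. One of $(x,x')$ and $(y,y')$ has no longer $e$-ladder with ends $(a,b)$. By symmetry, assume this is $(y,y')$, and let $t_0,\ldots,t_n$ be a ladder for it. We cut $I$ into \emph{pieces}, distinguishing two cases.

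\emph{The $e$-ladders for $(x,x')$ with ends $(a,b)$ have bounded length.} Take a longest one, $z_0,\ldots,z_r$, so that $r\ge n$. The pieces are the four steps of
\[ v\by a(z_0,t_0)\by e(z_1,t_{n-1})\by e(z_r,t_n)\by bv'. \]
By item~1 of Step~2, one of them is not covered by $D^i$.

\emph{Their length is unbounded.} Consider the classes defined by $D^i$. By Ramsey's theorem there are arbitrarily long ladders in which all pairs $(x,z_j)$ have one class $\kappa_1$, all pairs $(z_j,z_l)$ with $j<l$ one class $\kappa$, and all pairs $(z_j,x')$ one class $\kappa_2$. Some triple $(\kappa_1,\kappa,\kappa_2)$ occurs for infinitely many lengths, and hence for all. Take such a ladder of length $n$. The pieces are the steps of
\[ v\by a(z_0,t_0)\by e(z_1,t_1)\by e\cdots\by e(z_n,t_n)\by bv'. \]
By item~2 of Step~2, one of them is not covered by $D^i$.

In both cases there is a \emph{first} piece, a \emph{last} piece, and \emph{middle} pieces. All pieces are shallow. If a piece is not the first, then $v$ has an $a$-arrow to its left endpoint. If it is not the last, then its right endpoint has a $b$-arrow to $v'$.

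\begin{claim}\label{claim:gap}
No piece has an $e$-ladder of length~2 with ends $(c,d)$ such that
\[ (ec=e \text{ or the piece is the first})\quad\text{and}\quad(de=e \text{ or the piece is the last}). \]
\end{claim}
\begin{claimproof}
In one of the two coordinates, a middle piece is a single step of a longest ladder with ends $(a,b)$. Replace the two points of this step by the three points of the given ladder. Since $ec=e$, $ac=aec=a$, $de=e$ and $db=deb=b$, the result is a longer ladder with ends $(a,b)$, a contradiction.

For the first piece, replace $z_0$ and $t_0$ by the three points of the given ladder. Since $de=e$, both coordinates obtain a ladder with ends $(c,b)$ and length at least $n+2$. This contradicts the choice of $n$. The last piece is symmetric.
\end{claimproof}

\subparagraph*{Step 4: the nesting is bounded.}
Suppose some shallow pair $I_1$ is not covered by $D^L$. Step~3 yields pairs $I_1,\ldots,I_{L+1}$, where $I_{j+1}$ is a piece of $I_j$. Let $e_j,a_j,b_j$ be the choices made for $I_j$. Put $\lambda_j:=1$ if $I_{j+1}$ is the first piece, and $\lambda_j:=a_j$ otherwise. Put $\rho_j:=1$ if it is the last piece, and $\rho_j:=b_j$ otherwise.

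Colour each pair $j<l\le L$ by $e_j$ and $e_l$, by the kinds (first, middle, last) of $I_{j+1}$ and $I_{l+1}$, and by the products
\[ \lambda_{j+1}\cdots\lambda_l \qquad\text{and}\qquad \rho_l\cdots\rho_{j+1}. \]
If $L$ is large enough in terms of $|N|$, there are homogeneous indices $j_0<\cdots<j_4$. They share one idempotent $e$ and one kind. The two products have constant values $f$ and $g$, which are therefore idempotent.

Suppose the kind is not ``first''. Then $f$ ends with a factor $a_l$, so $f\in N$ and $fe=f$. The left endpoints of $I_{j_0+1},\ldots,I_{j_4+1}$ are joined by four consecutive $f$-arrows, so $I_{j_0}$ has an $f$-ladder of length~2. As $f\in N^1eN^1$, the choice of $e$ gives $N^1fN^1=N^1eN^1$. In a finite semigroup, this equality and $f\in N^1e$ imply $e\in N^1f$ (stability, see~\cite{PP04}). Hence $ef=e$. Symmetrically, if the kind is not ``last'', then $ge=e$.

Finally, $I_{j_1}$ has an $e$-ladder of length~2 with ends $(a_{j_1},b_{j_1})$. The same three points form an $e$-ladder for the piece $I_{j_0+1}$, with ends
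\[ c=\lambda_{j_0+1}\cdots\lambda_{j_1-1}a_{j_1},\qquad d=b_{j_1}\rho_{j_1-1}\cdots\rho_{j_0+1}. \]
If the kind is not ``first'', then $c=f$ and so $ec=e$. If it is not ``last'', then $d=g$ and so $de=e$. This contradicts Claim~\ref{claim:gap}. Hence $D':=D^L$ covers all shallow pairs. \qed

\end{document}
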